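\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title[Realizing families of ergodic systems]{Realizing families of ergodic systems in subshifts of low complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal subshift whose block complexity is arbitrarily close to linear can have uncountably many ergodic measures, and even an arbitrary simplex of invariant measures. We study which measure preserving systems these measures can define. Below any superlinear rate, we prescribe the simplex together with the isomorphism types of countably many of its extreme points, each chosen freely among the aperiodic systems of linear complexity. For doubling rates, we show that every closed face of the simplex of an aperiodic subshift is realized, with all of its isomorphism types, by a minimal subshift obeying the same complexity bound. A second construction applies to every superlinear and subexponential rate. It gives a necessary and sufficient condition for a closed family of measures to be carried, uniformly, by a minimal subshift whose complexity is negligible with respect to this rate along a subsequence.
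\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift over a finite alphabet, let $P_X(n)$ be the number of words of length $n$ occurring in $X$, and let $\CM(X)$ be its simplex of invariant probability measures. Boshernitzan~\cite{B} proved that a minimal subshift with $\liminf P_X(n)/n<\infty$ has finitely many ergodic measures. Call a sequence $(p_n)$ of positive numbers \emph{superlinear} if $p_n/n\to\infty$. For every such sequence, Cyr and Kra~\cite[Theorem 1.1]{CK} built a minimal subshift with uncountably many ergodic measures and with
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{P_X(n)}{p_n}=0.
\end{equation}
Cecchi Bernales and Donoso~\cite[Theorem 1.4]{CD1} showed that $\CM(X)$ can be any metrizable Choquet simplex, even under the stronger requirement
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\frac{P_X(n)}{p_n}=0.
\end{equation}

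These results describe the set of measures, but do not prescribe the systems that the measures define. Our first result does both. We say that $(p_n)$ is \emph{doubling} if it is nondecreasing and $p_{2n}/p_n$ is bounded, and that a subshift is \emph{aperiodic} if it has no periodic points.

\begin{theorem}\label{thm:main}
Let $(p_n)$ be superlinear, let $K$ be a nonempty metrizable Choquet simplex, and let $E$ be an at most countable set of extreme points of $K$. For each $e\in E$, let $\nu_e$ be an ergodic measure on an aperiodic subshift $Y_e$ with $P_{Y_e}(n)=O(n)$. There exist a minimal subshift $X\subseteq\{0,1\}^\Z$ satisfying~\eqref{eq:lim} and an affine homeomorphism $K\to\CM(X)$ taking each $e\in E$ to a measure isomorphic to $\nu_e$.

If $(p_n)$ is doubling, it suffices to assume that $P_{Y_e}(n)/p_n\to0$ for each $e\in E$.
\end{theorem}

The last hypothesis is also necessary, as one can take $Y_e=X$. Thus for doubling rates and simplices with countably many extreme points, the theorem describes all possibilities: aperiodic systems can be realized together as soon as each can be realized alone. Without any bound on complexity, countable families were realized in Cantor minimal systems by Kornfeld and Ormes~\cite{KO}. Near linear complexity, earlier constructions produce particular properties, such as Kakutani inequivalent measures~\cite{CJKS} or mixing~\cite{Cr}. Other recent work prescribes the growth of the complexity within a strong orbit equivalence class~\cite{CD2} or among strictly ergodic subshifts~\cite{GLMZ}. Unlike~\cite{CD1,CD2,KO}, we do not control the orbit equivalence class.

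To handle uncountable families, we start from a set $K$ of invariant measures on some system. A \emph{model} of $K$ is a subshift $X$ with an affine homeomorphism $K\to\CM(X)$, induced by a single map that is an isomorphism for each measure in $K$ and whose inverse can be approximated by block codes uniformly over $K$. If $K$ is only embedded in $\CM(X)$ in this way, we say that $X$ \emph{carries} $K$ (see Section~\ref{sec:models} for the definitions).

\begin{theorem}\label{thm:faces}
Let $(p_n)$ be superlinear and doubling. Let $Y$ be an aperiodic subshift with $P_Y(n)/p_n\to0$, or an inverse limit of a sequence of such subshifts. Every nonempty closed face of $\CM(Y)$ has a minimal model $X\subseteq\{0,1\}^\Z$ satisfying~\eqref{eq:lim}.
\end{theorem}

Downarowicz constructed minimal zero-dimensional models for $\CM(Y)$ in~\cite{D1} and for its faces in~\cite{D2}. Theorem~\ref{thm:faces} shows that this can be done with no loss in the complexity bound. For example, take $Y$ to be the product of a Sturmian subshift with the identity on a Cantor set. Below any superlinear rate, we obtain a minimal subshift whose ergodic measures form a Cantor set of copies of one given irrational rotation.

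For the original condition~\eqref{eq:liminf}, we give an intrinsic criterion, valid over the whole subexponential range. It uses two relatives of the slow entropy of Katok and Thouvenot~\cite{KT} and Ferenczi~\cite{F2}. Roughly, $Q_K(n,\eps,\CP)$ is the least number of words of length $n$ in a transitive subshift that reproduces the names of a partition $\CP$ up to an error $\eps$, and $R_K(n,\eps,\CP)$ is the least number of Rokhlin towers of height $n$ needed to do so (see Section~\ref{sec:approx}).

\begin{theorem}\label{thm:criterion}
Let $(p_n)$ be superlinear with $\frac1n\log p_n\to0$. Let $Y$ be an aperiodic zero-dimensional system and let $K\subseteq\CM(Y)$ be nonempty and closed. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $K$ is carried by a minimal subshift satisfying~\eqref{eq:liminf};
\item $\liminf_n Q_K(n,\eps,\CP)/p_n=0$ for all $\eps>0$ and all clopen partitions $\CP$.
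\end{enumerate}
If $(p_n)$ is doubling, they are also equivalent to:
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{2}
\item $\liminf_n nR_K(n,\eps,\CP)/p_n=0$ for all $\eps>0$ and all clopen partitions $\CP$.
\end{enumerate}
The subshift in {\upshape(a)} can be taken to be binary and, if $K$ is a face, to be a model of $K$.
\end{theorem}

When $K$ is a single measure, uniformity is automatic. The theorem then determines which aperiodic measure preserving systems, ergodic or not, are isomorphic to a measure on a minimal subshift satisfying~\eqref{eq:liminf}.

In Section~\ref{sec:rotations} we compute the exact threshold for compact families of irrational rotations. These families also show that two natural strengthenings are false: Theorem~\ref{thm:main} fails for uncountable $E$, and Theorem~\ref{thm:criterion} fails if the lower limits are replaced by limits. We do not obtain an intrinsic criterion for~\eqref{eq:lim}, and we do not know whether doubling is needed in Theorem~\ref{thm:faces}.

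\section{Background and notation}

\subsection{Symbolic dynamics}
A \emph{system} $(Y,S)$ is a homeomorphism $S$ of a nonempty compact, metrizable, zero-dimensional space $Y$. All partitions are finite and clopen. We write $\CP(y)$ for the atom of $\CP$ containing $y$. The \emph{segment} $(y,L)$ is the piece of orbit $y,Sy,\dots,S^{L-1}y$, and its \emph{name} is $\CP^L(y)=\CP(y)\cdots\CP(S^{L-1}y)$. The bi-infinite names form a subshift $Y_\CP$. A subshift is \emph{transitive} if for any two of its words $u,v$, it has a word of the form $uwv$.

\subsection{Words and complexity}\label{sec:words}
We write $x[i,j]$ and $x[i,j)$ for the subwords of $x$ on these intervals, and $\CL_n(X)$ for the set of words of length $n$ in $X$. The function $P_X$ is nondecreasing and submultiplicative. In particular, $P_Z=O(P_X)$ whenever the subshift $Z$ is a factor of $X$.

Every superlinear sequence dominates a superlinear doubling one. Indeed, set $g(n)=\inf_{m\ge n}p_m/m$ and $h(n)=\min_{j\le n}g(j)n/j$. Then $h\le g$, the function $h$ is nondecreasing and unbounded, and $h(2n)\le2h(n)$. Thus $(nh(n))$ is such a sequence.

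\subsection{Invariant measures and models}\label{sec:models}
Let $K\subseteq\CM(Y)$ be nonempty and closed, and set $\|A\|_K=\sup_{\mu\in K}\mu(A)$. We write $\phi\mu$ for the image of a measure $\mu$ under a map $\phi$. A subshift $X$ \emph{carries} $K$ if there are an invariant Borel set $Y_0\subseteq Y$ with $\|Y\setminus Y_0\|_K=0$ and an equivariant Borel injection $\phi\colon Y_0\to X$ such that:
\begin{enumerate}[(i)]
\item $\mu\mapsto\phi\mu$ is continuous on $K$;
\item for every clopen $A\subseteq Y$ and $\eps>0$, there is a clopen $B\subseteq X$ such that $\|A\triangle\phi^{-1}B\|_K<\eps$.
\end{enumerate}
Then $\phi$ is an isomorphism from $(Y,\mu,S)$ to $(X,\phi\mu,\sigma)$ for each $\mu\in K$, and it embeds $K$ in $\CM(X)$. If $\phi K=\CM(X)$, then $X$ is a \emph{model} of $K$. When $K$ is a single measure, (i) and (ii) always hold.

\subsection{Markers}
A \emph{marker set} is a clopen set meeting every orbit. Its return times are bounded, by compactness, and the visits to it cut each orbit into segments. Krieger's marker lemma (see~\cite{Bo}) states that for every $N$, an aperiodic system has a marker set with return times in $[N,2N)$. The next lemma gives up the upper bound in exchange for a rule that is local. Similar rules are used in string algorithms~\cite{KK}.

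\begin{lemma}\label{lem:markers}
For every $r\ge1$, an aperiodic subshift has a marker set with return times greater than $r$ that depends only on the coordinates in $[-3r,3r]$.
\end{lemma}
\begin{proof}
Order the words of length $2r$ and write $u_j=z[j,j+2r)$. Call $j$ a marker of $z$ if $u_j>u_i$ for $j-r\le i<j$ and $u_j\ge u_i$ for $j<i\le j+r$. Two markers cannot be within distance $r$. Suppose that $z$ has no marker, and let $u$ be the largest of the $u_j$. Each occurrence of $u$ is then preceded by another within distance $r$. Hence $u$ has a period $q\le r$, and on some left half-line every pair of positions $i,i+q$ lies in a single occurrence of $u$. This half-line is periodic, and so the subshift has a periodic point, a contradiction.
\end{proof}

The following property of faces is of the kind used in~\cite{D2}.

\begin{lemma}\label{lem:face}
Let $K$ be a closed face of $\CM(Y)$, let $U$ be an open set of probability measures on $Y$ containing $K$, and let $\eta>0$. There exists $r$ such that for any marker set with return times at least $r$, the set $B$ of points lying in a segment with empirical measure outside $U$ satisfies $\|B\|_K\le\eta$.
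\end{lemma}
\begin{proof}
Otherwise, for each $r$ there are a marker set and $\mu_r\in K$ with $\mu_r(B)>\eta$. Let $\pi_r$ be the law, under $\mu_r$, of the empirical measure of the segment containing $y$. Summing over the tower above the marker set shows that $\pi_r$ has barycenter $\mu_r$. A limit point $\pi$ of $(\pi_r)$ is supported on $\CM(Y)$, has barycenter in $K$, and gives mass at least $\eta$ to the complement of $U$. But a measure on $\CM(Y)$ whose barycenter lies in a closed face is supported on that face.
\end{proof}

\subsection{The subshift associated to a sequence of codings}
For a finite set $\CW$ of nonempty binary words, let $X_\CW$ be the subshift of their bi-infinite concatenations. We call $\CW$ a \emph{code} if each point of $X_\CW$ has only one parsing, and two words $b,c\in\CW$ of coprime lengths, with $|b|\ge2$, are designated as \emph{spare}. The other words are \emph{ordinary}.

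Set $\tau(x)=(w,i)$ if the parsing of $x$ has the word $w$ on $[-i,|w|-i)$, where $0\le i<|w|$. By compactness, $\tau$ is continuous. For $\lambda\in\CM(X_\CW)$, let $f(\lambda)$ be the distribution of the word covering the origin. For a finite concatenation $v$, let $f(v)$ be the probability vector on $\CW$ giving the proportion of $v$ covered by each word. Distances between probability vectors are taken in the $\ell^1$ norm. We call $v$ \emph{$\eta$-blank} if $f(v)$ gives mass at least $1-\eta$ to $\{b,c\}$.

A \emph{coding} $(\CW,\phi)$ of $Y$ is a continuous equivariant map $\phi\colon Y\to X_\CW$ such that the parsing of each $\phi(y)$ uses only ordinary words. Let $f(y,L)$ be the empirical distribution of the words covering the positions $0,\dots,L-1$ in $\phi(y)$. Given $K$, the segment $(y,L)$ is \emph{$\eta$-typical} if $\|f(y,L)-f(\phi\mu)\|<\eta$ for some $\mu\in K$.

A code $\CW'$ \emph{refines} $\CW$ if each of its words is a concatenation of words of $\CW$ that starts with $b$, ends with $c$, and contains $cb$, and if its spare word $b'$ involves every word of $\CW$. In this case
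\begin{equation}\label{eq:transition}
f(\lambda)=\sum_{w\in\CW'}f'(\lambda)(w)\,f(w)\qquad\text{for }\lambda\in\CM(X_{\CW'}),
\end{equation}
and likewise for finite concatenations. Thus passing from $f'$ to $f$ is linear and does not increase distances. Throughout, primes and subscripts on $b,c,\tau,f$ indicate the code to which they refer.

\begin{proposition}\label{prop:limit}
Let $(\CW_k,\phi_k)_{k\ge k_0}$ be codings of $Y$, with each code refining the previous one. Then $X=\bigcap_kX_{\CW_k}$ is minimal, and each $\lambda\in\CM(X)$ is determined by the vectors $f_k(\lambda)$.

Let $K\subseteq\CM(Y)$ be nonempty and closed, and let $(\CP_k)$ be a refining sequence of partitions that separates points. Assume that for each $k$:
\begin{enumerate}[\upshape(A)]
\item $\|\{\tau_k\phi_{k+1}\ne\tau_k\phi_k\}\|_K\le2^{-k}$;
\item $\|\{\psi_k\tau_{k+1}\phi_{k+1}\ne\CP_k\}\|_K\le2^{-k}$ for some function $\psi_k$.
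\end{enumerate}
Then $X$ carries $K$ by a map $\phi$ satisfying
\begin{equation}\label{eq:close}
\|\{\tau_k\phi\ne\tau_k\phi_k\}\|_K\le2^{1-k}.
\end{equation}
Moreover, $X$ is a model of $K$ if $K$ is convex and for each $k$:
\begin{enumerate}[\upshape(A)]
\setcounter{enumi}{2}
\item every $w\in\CW_{k+1}$ either satisfies $\|f_k(w)-f_k(\phi_k\mu)\|\le2^{-k}$ for some $\mu\in K$, or is ordinary and is $2^{-k}$-blank with respect to $\CW_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The least length of a word in $\CW_k$ tends to infinity. A word of $X$ shorter than this length lies inside a word of $\CW_{k+1}$ or inside $c_kb_k$, and so in either case inside a word of $\CW_{k+1}$. It therefore occurs in $b_{k+2}$, and hence in every word of $\CW_{k+3}$. This proves minimality. Next, $\lambda\{\tau_k=(w,i)\}=f_k(\lambda)(w)/|w|$, and $\tau_k(x)=(w,i)$ determines $x[0,\ell)$ unless $i>|w|-\ell$. Thus the $f_k(\lambda)$ determine $\lambda$.

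Let $Y_0$ be the set of $y$ such that each point of the orbit of $y$ lies in only finitely many of the exceptional sets in (A) and (B). By the Borel--Cantelli lemma, $\|Y\setminus Y_0\|_K=0$. Since $\tau_j$ determines $\tau_k$ for $j\ge k$, and also determines the letter at the origin, $\phi=\lim\phi_k$ exists on $Y_0$, takes values in $X$, and satisfies~\eqref{eq:close}. For $y\in Y_0$ and large $k$ we have $\CP_k(y)=\psi_k\tau_{k+1}\phi(y)$, and so $\phi$ is injective. By~\eqref{eq:close}, the $\phi\mu$-measure of a cylinder is a uniform limit of continuous functions of $\mu\in K$. Each clopen subset of $Y$ is a union of atoms of $\CP_k$ for large $k$, and so (B) and~\eqref{eq:close} give property (ii). Thus $X$ carries $K$.

Assume (C), and let $V_k$ be the convex set $\{f_k(\phi\mu)\colon\mu\in K\}$. If $w\in\CW_{k+1}$ satisfies the first alternative, then $f_k(w)$ is within $O(2^{-k})$ of $V_k$, and so $f_{k-1}(w)$ is within $O(2^{-k})$ of $V_{k-1}$. The same conclusion holds under the second alternative, because $b_k$ and $c_k$ satisfy the first one at the previous level. Given $\lambda\in\CM(X)$, it follows from~\eqref{eq:transition} that there is $\mu_k\in K$ with $\|f_j(\lambda)-f_j(\phi\mu_k)\|=O(2^{-k})$ for all $j<k$. A limit point $\mu$ of $(\mu_k)$ satisfies $\phi\mu=\lambda$.
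\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:faces}}

By Section~\ref{sec:words}, we can assume in both theorems that $(p_n)$ is superlinear and doubling. Fix an integer $J\ge3$ such that $p_n\le n^{J-1}$ for large $n$. Call a system \emph{admissible} if it satisfies the hypothesis of Theorem~\ref{thm:faces}. If $Y$ is admissible, then $P_{Y_\CQ}(Cn)=o(p_n)$ for every partition $\CQ$ and integer $C\ge1$, and $Y_\CQ$ is aperiodic once $\CQ$ is fine enough.

We build a sequence of codings. To pass from one to the next, we cut orbits into long segments and overwrite both ends of each segment with spare words. Two features keep the complexity low at every length. The overwriting stops at positions with few possible neighborhoods at all scales simultaneously. In addition, the name of a segment is stored in the lengths of a bounded number of long runs, so that it cannot be read in a short window.

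\subsection*{Step 1: positions with few neighborhoods}

\begin{lemma}\label{lem:hitting}
Let $Z$ be an aperiodic subshift, let $B\subseteq Z$, and let $1\le d\le n$. There is a set $H\subseteq\{z[-n,n]\colon z\in B\}$ with $|H|\le2P_Z(5n)/d$ such that every $z\in B$ satisfies $z[t-n,t+n]\in H$ for some $|t|\le d$.
\end{lemma}
\begin{proof}
Choose $z^1,z^2,\ldots\in B$, for as long as possible, subject to
\begin{equation}\label{eq:greedy}
z^j[t-n,t+n]\ne z^i[-n,n]\qquad\text{whenever }i<j\text{ and }|t|\le d.
\end{equation}
The words $z^i[-n,n]$ are distinct, so the process stops. We take them as $H$, and are left with counting them.

Consider the words $u(i,t)=z^i[t-2n,t+2n]$ for $0\le t<d$. If $u(i,t)=u(j,t')$ with $i<j$, then $z^i[-n,n]$ occurs in $z^j$ centered at $t'-t$, contrary to~\eqref{eq:greedy}. Hence there are at most $P_Z(5n)/d$ indices $i$ for which these $d$ words are distinct.

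For any other $i$, the point $z^i$ agrees on $[-n,2n]$ with a sequence $\bar z^i$ of period less than $d$. By~\eqref{eq:greedy}, these sequences lie on distinct orbits. As $Z$ is aperiodic, there is a first coordinate $s>2n$ at which $z^i$ and $\bar z^i$ differ. Consider the words $z^i[s-2n-t,s+n-t)$ for $0\le t<d$. Two sequences of periods less than $n$ that agree in $2n$ consecutive places are equal. Thus the first $2n$ letters of such a word determine $i$, and the first departure from periodicity determines $t$. There are therefore at most $P_Z(3n)/d$ of these indices.
\end{proof}

\begin{lemma}\label{lem:cuts}
Let $Z$ be an aperiodic subshift and let $B\subseteq Z$ depend only on the coordinate $0$. There are sets $B\supseteq B_0\supseteq B_1\supseteq\cdots$ such that:
\begin{enumerate}[\upshape(i)]
\item $z[-2^i,2^i]$ takes at most $2^{1-i}P_Z(5\cdot2^i)$ values for $z\in B_i$;
\item for every $z\in B$ and $i\ge0$, there is $|t|<2^{i+1}$ with $\sigma^tz\in B_i$.
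\end{enumerate}
\end{lemma}
\begin{proof}
Set $B_{-1}=B$. Apply Lemma~\ref{lem:hitting} to $B_{i-1}$ with $n=d=2^i$, and let $B_i=\{z\in Z\colon z[-2^i,2^i]\in H\}$. Since $B_{i-1}$ depends only on coordinates in this interval, $B_i\subseteq B_{i-1}$. Each point of $B_{i-1}$ is within $2^i$ shifts of $B_i$, and summing gives (ii).
\end{proof}

\subsection*{Step 2: the initial coding}
Given a coding $(\CW,\phi)$ of $Y$, mark the first letter of every word in the parsing of $\phi(y)$. The marked sequences form a subshift $\widehat Y$, which is a factor of $Y$. The coding is \emph{$(\delta,m)$-controlled} if every ordinary word occurs in the parsing of some $\phi(y)$, if $\widehat Y$ is aperiodic or a single point, and if
\begin{equation}\label{eq:control}
P_{\widehat Y}(n)+|b|+|c|+n\le\delta p_n\qquad\text{for all }n\ge m.
\end{equation}

The \emph{initial coding} has the ordinary word $0$, the spare words $b=110$ and $c=10$, and maps every point to the sequence of zeros. Parsings are unique, since the words end exactly at the zeros. This coding is $(1,m)$-controlled for large $m$.

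\subsection*{Step 3: the inductive step}
We allow the system to grow at this step, and we prescribe the statistics of the new spare words. Both options are needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:step}
Let $Y'$ be admissible, let $Y\subseteq Y'$ be nonempty, clopen and invariant, and let $(\CW,\phi)$ be a $(\delta,m)$-controlled coding of $Y$. Fix the following:
\begin{itemize}
\item a partition $\CQ$ of $Y'$ such that $Y'_\CQ$ is aperiodic, $Y$ is a union of atoms, and $\tau\phi$ is constant on each of these atoms;
\item a set $\CG$ of $\CQ$-names of segments in $Y$;
\item a nonempty list $\xi_1,\dots,\xi_d$, each term of which is a point of $Y$ or the symbol $*$;
\item numbers $\eta,\delta'\in(0,1)$.
\end{itemize}
For every sufficiently large $r$, there are $m'>m$ and a $(\delta',m')$-controlled coding $(\CW',\phi')$ of $Y'$, with $\CW'$ refining $\CW$, such that:
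\begin{enumerate}[\upshape(i)]
\item $P_{X_{\CW'}}(n)\le C_0\delta p_n$ for $m\le n\le m'$, where $C_0$ depends only on $(p_n)$.
\item If the parsing of $\phi'(y)$ has the word $w$ on $[0,L)$, then $L\ge r$ and $w$ determines $q=\CQ^L(y)$. If $q\in\CG$, then $\tau\phi'(S^jy)=\tau\phi(S^jy)$ for all but at most $\eta L$ values of $j\in[0,L)$. If $q\notin\CG$, then $w$ is $\eta$-blank.
\item There are probability vectors $g_1,\dots,g_d$ such that both $f(b')$ and $f(c')$ are within $\eta$ of $\frac1d\sum_ig_i$. Here $g_i=f(\xi_i,r)$ if $\xi_i\in Y$, and $g_i$ is supported on $\{b,c\}$ if $\xi_i=*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\gamma=\eta/20$ and $\theta=\gamma/(8J)$. Throughout, $L\ge r$ and $r$ is large.

\subsubsection*{Cuts}
Apply Lemma~\ref{lem:cuts} to $\widehat Y$ and the set of sequences marked at the origin. Choose $i$ with $2^i\le\gamma L/4<2^{i+1}$. Call $t$ an \emph{$L$-cut} of $y\in Y$ if the marked sequence of $S^ty$ lies in $B_i$. If $\widehat Y$ is a single point, call every position an $L$-cut. A word of the parsing of $\phi(y)$ starts at each $L$-cut, and every interval of length $2\gamma L$ contains an $L$-cut.

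For $n\le\gamma L/8$, take $j\le i$ with $n\le2^j<2n$. As $B_i\subseteq B_j$, the $n$ letters on either side of an $L$-cut come from a list of at most
\begin{equation}\label{eq:contexts}
1+2P_{\widehat Y}(10n)/n
\end{equation}
possibilities, and this list does not depend on $L$.

\subsubsection*{Bricks}
Let $\CF(\ell)$ be the set of words
$$
b^{a_1}c^{a_2}\cdots b^{a_{2J-1}}c^{a_{2J}}
$$
of length $\ell$ in which each of the $2J$ displayed runs has length at least $\ell/(8J)$. For large $\ell$, any choice of the first $2J-2$ runs with lengths in $[\ell/(8J),\ell/(4J)]$ can be completed, because $|b|$ and $|c|$ are coprime. Hence $|\CF(\ell)|$ is at least a constant multiple of $\ell^{2J-2}$. For $\ell\ge\gamma L$, it therefore exceeds both $4$ and $P_{Y'_\CQ}(L)$. Number the elements of each $\CF(\ell)$ and of each $\CL_L(Y'_\CQ)$, starting from $1$.

A \emph{brick} of length $L$ is a word
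$$
u\;\phi(y)[s,t)\;v,\qquad u\in\CF(s),\quad v\in\CF(L-t),
$$
where $y\in Y$, the positions $s<t$ are $L$-cuts of $y$, and $s$, $t-s$, $L-t$ are all at least $\gamma L$. We call the three parts its \emph{head}, \emph{core} and \emph{tail}. We always take $s\in[\gamma L,3\gamma L]$. Taking $L-t\in[\gamma L,3\gamma L]$ gives a \emph{copy} of $(y,L)$, whose parsing agrees with that of $\phi(y)$ outside at most $6\gamma L$ positions. Taking $t\in[4\gamma L,6\gamma L]$ gives a $5\gamma$-blank brick, which we simply call \emph{blank}. In both cases, the numbers of the head and tail can be chosen freely.

In a concatenation of bricks, the cores are the maximal stretches of ordinary words in the $\CW$-parsing. Between two cores there are exactly $4J$ runs, and a brick ends after the first $2J$ of them. Thus the bricks, with the numbers of their heads and tails, can be recovered from the concatenation.

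\subsubsection*{The new coding}
Cut the orbits of $Y'$ into segments by applying Lemma~\ref{lem:markers} to $Y'_\CQ$. For each name $q$ of one of these segments, choose a brick $w(q)$ of the same length, whose head has the number of $q$ and whose tail has number $1$. If $q\in\CG$, let it be a copy of some segment with name $q$, and otherwise let it be blank. These finitely many bricks are the ordinary words of $\CW'$. Define $\phi'$ by writing $w(q)$ along each segment with name $q$. Since $\CQ$ determines $\tau\phi$ on $Y$, property (ii) holds.

Let $u_0$ and $u_0'$ be bricks of lengths $r$ and $r+1$ whose tails have numbers $2$ and $3$. The remaining bricks have length $r$ and tails with number $4$. Choose $u_1,\dots,u_h$ such that each ordinary word of $\CW$ occurs in one of their cores. Let $v_i$ be a copy of $(\xi_i,r)$ if $\xi_i\in Y$, and blank otherwise. With $D=\lceil(h+2)/\gamma\rceil$, set
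$$
b'=u_0u_1\cdots u_h(v_1\cdots v_d)^D,\qquad c'=u_0'u_1\cdots u_h(v_1\cdots v_d)^D.
$$
Here $h$ is the number of ordinary words of $\CW$, so $h$ and $D$ do not depend on $r$. The lengths of $b'$ and $c'$ differ by one. In any concatenation, the words of $\CW'$ start exactly at the bricks whose tails have number at most $3$. Thus $\CW'$ is a code, and it refines $\CW$. Each $f(v_i)$ is within $12\gamma$ of a vector $g_i$ as in (iii), and the initial $h+1$ bricks make up a proportion at most $\gamma$ of $b'$ and of $c'$. This proves (iii).

\subsubsection*{Short windows}
Consider a word of length $n$ inside a concatenation of bricks whose lengths all satisfy $\theta L\ge n$. All runs and cores have length at least $n$, so the word meets at most two of them. There are at most $P_{\widehat Y}(n)$ such words inside cores, and at most $|b|+|c|+2n$ that meet only runs. A word meeting both a run and a core is determined by which comes first, by the position of the cut, and by one of the possibilities counted in~\eqref{eq:contexts}. The total, over all such concatenations, is at most
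$$
\Sigma(n):=5\bigl(P_{\widehat Y}(10n)+|b|+|c|+n\bigr).
$$
Set $m'=\lfloor\theta r\rfloor$. For $n\le m'$, this count covers every word of $X_{\CW'}$. For $n\ge m$, we have $\Sigma(n)\le5\delta p_{10n}$ by~\eqref{eq:control}. Since $(p_n)$ is doubling, (i) follows.

\subsubsection*{Long windows}
It remains to check that the new coding is controlled. Every ordinary word is used. By (ii), $Y'_\CQ$ is a factor of $\widehat{Y'}$, which is therefore aperiodic.

Let $n\ge m'$ and consider an interval $I$ of length $n$ in a marked sequence $\phi'(y)$. Call a segment \emph{long} if its length is at least $n/\theta$. If $I$ lies inside a long segment, the preceding count leaves at most $2\Sigma(n)$ possibilities, the factor $2$ allowing for a mark on the first letter.

Otherwise, a long segment can meet $I$ only in a prefix or suffix of length at most $n$. On it we see the beginning of $bbb\cdots$ or the end of $\cdots ccc$, whatever the name of that segment may be. The other segments meeting $I$ lie within distance $n/\theta$ of $I$. Hence the marked word on $I$ is determined by the markers and the $\CQ$-name within this distance of $I$. As $r\le2n/\theta$, Lemma~\ref{lem:markers} shows that it is determined by a $\CQ$-name of length $\lceil20/\theta\rceil n$. Therefore
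$$
P_{\widehat{Y'}}(n)\le2\Sigma(n)+P_{Y'_\CQ}(\lceil20/\theta\rceil n),\qquad |b'|+|c'|\le4(h+2+dD)\,n/\theta.
$$
Both right-hand sides are $o(p_n)$, and neither depends on $r$. Thus~\eqref{eq:control} holds for the new coding, with $\delta'$ and $m'$, once $r$ is large.
\end{proof}

\subsection*{Step 4: growth of the subshift and models of faces}
In both theorems, we take $(\CW_1,\phi_1)$ to be the initial coding and apply Proposition~\ref{prop:step} repeatedly. This produces $(1/k,m_k)$-controlled codings $(\CW_k,\phi_k)$ with $m_1<m_2<\cdots$. The subshift $X=\bigcap_kX_{\CW_k}$ is minimal by Proposition~\ref{prop:limit}, and
$$
P_X(n)\le\frac{C_0}{k}\,p_n\qquad\text{for }m_k\le n\le m_{k+1}.
$$
Thus $X$ satisfies~\eqref{eq:lim}, however the other parameters are chosen.

For Theorem~\ref{thm:faces}, let $K$ be the given face. An extreme point $\nu$ of $K$ is ergodic; let $\xi$ be generic for it. At stage $k$, take $Y'=Y$, a sufficiently fine $\CQ$ refining $\CP_k$, and $\eta=2^{-k}/4$. Let $\CG$ consist of the names of the $\eta$-typical segments, and let the list consist of $\xi$ alone. Take $r$ so large that $(\xi,r)$ is $\eta$-typical and, by Lemma~\ref{lem:face}, the segments of the new coding that are not $\eta$-typical cover a set $B$ with $\|B\|_K\le\eta$. Property (ii) gives (A) and (B), and it gives (C) for the ordinary words. Property (iii) gives (C) for the spare words. By Proposition~\ref{prop:limit}, $X$ is a model of $K$. This proves Theorem~\ref{thm:faces}.\qed

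\subsection*{Step 5: a presentation of the simplex}
We turn to Theorem~\ref{thm:main}. Enlarge $E$ to a countable set that is dense among the extreme points, assigning a Sturmian measure to each added point. By Theorem~\ref{thm:faces} applied to the faces $\{\nu_e\}$, we can assume that each $Y_e$ is uniquely ergodic and aperiodic, with complexity $o(p_n)$. If $E$ is finite, we conclude by applying Theorem~\ref{thm:faces} to the disjoint union of the $Y_e$. So assume that $E=\{e_1,e_2,\dots\}$ is infinite, and write $Y^{(i)}$ and $\nu_i$ for the data attached to $e_i$.

Let $\Delta_k$ be the face spanned by $e_1,\dots,e_k$, with the $\ell^1$ distance on barycentric coordinates. Given affine retractions $\rho_k\colon\Delta_{k+1}\to\Delta_k$, let $\Delta_\infty$ be the inverse limit, and let $\bar e_i\in\Delta_\infty$ be the sequence that is eventually $e_i$. The convex hull of the $\bar e_i$ is dense in $\Delta_\infty$.

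We use the following observation twice. Suppose that $k_1<k_2<\cdots$, that the $\pi_j$ are continuous affine maps from a compact convex set to $\Delta_{k_j}$, and that $\pi_j$ is uniformly within $O(2^{-j})$ of the projection of $\pi_{j+1}$ to $\Delta_{k_j}$. Since the $\rho_k$ do not increase distances, the projections of $\pi_j$ to each fixed $\Delta_k$ converge uniformly. They define a continuous affine map $\Pi$ into $\Delta_\infty$, whose coordinate in $\Delta_{k_j}$ is within $O(2^{-j})$ of $\pi_j$. We call $\Pi$ the \emph{limit} of the $\pi_j$.

The next lemma is a version, with prescribed vertices, of a representation theorem of Lazar and Lindenstrauss~\cite{LL}.

\begin{lemma}\label{lem:simplex}
The retractions $\rho_k$ can be chosen such that some affine homeomorphism $K\to\Delta_\infty$ takes each $e_i$ to $\bar e_i$.
\end{lemma}
\begin{proof}
We use Lazar's selection theorem~\cite[Theorem 3.1]{L}. It states that a lower semicontinuous map $\Phi$ from a Choquet simplex to the nonempty closed convex subsets of a Fr\'echet space has a continuous affine selection, provided that $t\Phi(x)+(1-t)\Phi(x')\subseteq\Phi(tx+(1-t)x')$ for $0<t<1$.

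Embed $K$ affinely in $\ell^2$. By the Krein--Milman theorem and compactness, there are $\eps_k\to0$ such that each point of $K$ is at $\ell^2$-distance less than $\eps_k$ from $\Delta_k$. Let $\Phi(x)=\{x\}$ for $x\in\Delta_k$, and otherwise let $\Phi(x)$ be the closure of $\{v\in\Delta_k\colon\|v-x\|_2<\eps_k\}$. As $\Delta_k$ is a closed face, the selection theorem applies. We obtain continuous affine retractions $r_k\colon K\to\Delta_k$ that converge uniformly to the identity.

Choose $1=k_1<k_2<\cdots$ such that $r_{k_j}r_{k_{j+1}}$ is uniformly within $2^{-j}$ of $r_{k_j}$ in the $\ell^1$ distance. Set $\rho_k(e_{k+1})=r_{k_j}(e_{k+1})$ for $k_j\le k<k_{j+1}$. The projection from $\Delta_{k_{j+1}}$ to $\Delta_{k_j}$ is then the restriction of $r_{k_j}$, and so the maps $r_{k_j}$ have a limit $\Pi$. It takes $e_i$ to $\bar e_i$, and hence is onto. If $\Pi x=\Pi x'$, then $r_{k_j}x-r_{k_j}x'\to0$, and so $x=x'$.
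\end{proof}

\subsection*{Step 6: the invariant measures on $X$}
Fix these retractions. Let $Y_k$ be the disjoint union of $Y^{(1)},\dots,Y^{(k)}$, which is an admissible subshift. We carry out Step~4 with $(\CW_k,\phi_k)$ a coding of $Y_k$. At stage $k$, take $Y=Y_k$, $Y'=Y_{k+1}$ and $\eta=2^{-k}$, and make the following choices:
\begin{itemize}
\item $\CQ$ is sufficiently fine, separates the $Y^{(i)}$, and determines the coordinates in $[-k,k]$;
\item $\CG$ consists of all names of segments in $Y_k$;
\item the proportions of the terms $\xi_j$ lying in $Y^{(1)},\dots,Y^{(k)},\{*\}$ form a vector within $2^{-k}$ of $\rho_{k+1}(e_{k+2})\in\Delta_{k+1}$;
\item $r$ is so large that $\|f_k(y,L)-f_k(\phi_k\nu_i)\|\le2^{-k}$ for all $i\le k$, $y\in Y^{(i)}$ and $L\ge r$, as is possible by unique ergodicity.
\end{itemize}

Each ordinary word of $\CW_k$ is used on exactly one $Y^{(i)}$, and we give it the \emph{color} $i$. We give $b_k$ and $c_k$ the color $k+1$. For $\lambda\in\CM(X)$, let $\pi_k(\lambda)\in\Delta_{k+1}$ be the distribution of colors under $f_k(\lambda)$.

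If $w\in\CW_{k+1}$ has color $i$, then the distribution of colors under $f_k(w)$ is within $2^{1-k}$ of $\rho_{k+1}(e_i)$. For $i\le k$, this follows from Proposition~\ref{prop:step}(ii). For $i=k+1$ it holds because $w$ is $\eta$-blank, and for $i=k+2$ it follows from (iii). By~\eqref{eq:transition}, $\pi_k$ is within $2^{1-k}$ of $\rho_{k+1}\pi_{k+1}$. Thus the $\pi_k$ have a limit $\Pi\colon\CM(X)\to\Delta_\infty$.

For each $i$, the restrictions of the codings $\phi_k$, $k\ge i$, to $Y^{(i)}$ satisfy (A) and (B). Proposition~\ref{prop:limit} gives a measure $\lambda_i\in\CM(X)$ isomorphic to $\nu_i$. By~\eqref{eq:close}, $\|\pi_k(\lambda_i)-e_i\|\to0$. Hence $\Pi\lambda_i=\bar e_i$, and so $\Pi$ is onto.

To see that $\Pi$ is injective, we claim that two words $w,w'\in\CW_{k+1}$ of the same color satisfy $\|f_{k-1}(w)-f_{k-1}(w')\|=O(2^{-k})$. For a color $i\le k$, both $f_k(w)$ and $f_k(w')$ are within $3\cdot2^{-k}$ of $f_k(\phi_k\nu_i)$. For the color $k+2$, we use (iii). For the color $k+1$, both words are $2^{-k}$-blank, while $f_{k-1}(b_k)$ and $f_{k-1}(c_k)$ are within $O(2^{-k})$ of each other by (iii) at the previous stage. This proves the claim, and so by~\eqref{eq:transition},
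$$
\|f_j(\lambda)-f_j(\lambda')\|\le\|\pi_{k+1}(\lambda)-\pi_{k+1}(\lambda')\|+O(2^{-k})\qquad\text{for all }j<k.
$$
If $\Pi\lambda=\Pi\lambda'$, the right-hand side tends to zero, and $\lambda=\lambda'$. Thus $\Pi$ is an affine homeomorphism. Together with Lemma~\ref{lem:simplex}, this proves Theorem~\ref{thm:main}.\qed

\section{Measure-theoretic complexity of a family}\label{sec:approx}

\subsection{Definition of the two complexities}
Let $Y$ and $K$ be as in Theorem~\ref{thm:criterion}. Let $\CP$ be a partition of $Y$ and let $Z$ be a subshift over the alphabet $\CP\cup\{*\}$. Write $d_Z(y,N)$ for the least proportion of letters of $\CP^N(y)$ that must be changed to obtain a word of $Z$. For invariant $\mu$, the sequence $N\int d_Z(y,N)\,d\mu$ is superadditive. We can therefore define
$$
\bar d_K(\CP,Z)=\sup_{\mu\in K}\,\lim_{N\to\infty}\int d_Z(y,N)\,d\mu=\sup_{\mu\in K}\,\sup_N\int d_Z(y,N)\,d\mu.
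$$
For $\CD\subseteq\CP^n$, let $Z_\CD$ be the subshift of all concatenations of words of $\CD$ and the letter $*$. Set
\begin{align*}
Q_K(n,\eps,\CP)&=\min\{P_Z(n)\colon Z\text{ is transitive and }\bar d_K(\CP,Z)\le\eps\},\\
R_K(n,\eps,\CP)&=\min\{|\CD|\colon\CD\subseteq\CP^n\text{ and }\bar d_K(\CP,Z_\CD)\le\eps\}.
\end{align*}
The words of $\CD$ play the role of the names of Rokhlin towers, and $*$ that of the remainder.

We make two remarks on the scope of Theorem~\ref{thm:criterion}. First, every aperiodic automorphism of a Lebesgue space is isomorphic to a measure on an aperiodic zero-dimensional system. One takes the Stone space of a countable invariant generating algebra containing, for each $N$, the bases of a partition into two towers of heights $N$ and $N+1$ (see~\cite{A}).

Second, if $\nu$ has rank one, then $R_{\{\nu\}}(n,\eps,\CP)\le1$ for infinitely many $n$. Take the product with the identity on a Cantor set, and let $K$ be the face of measures projecting to $\nu$. Then $\liminf_nR_K(n,\eps,\CP)<\infty$ for all $\eps$ and $\CP$. Hence for any superlinear $(p_n)$, some minimal subshift satisfying~\eqref{eq:liminf} has a Cantor set of ergodic measures, all isomorphic to $\nu$.

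\subsection{Comparison with block complexity}
The next lemma is a quantitative relative of Ferenczi's theorem that linear complexity implies finite rank~\cite{F1}.

\begin{lemma}\label{lem:cover}
Let $X$ be an aperiodic subshift, let $\psi$ be a continuous map from $X$ to a finite set, and let $0<\eps<1$. For all large $n$, there is a set $\CD$ of at most $5P_X(6n)/(\eps n)$ words of length $n$ such that every sequence $(\psi(\sigma^tx))_{t\ge0}$ is covered by disjoint occurrences of words of $\CD$, apart from gaps of length at most $\eps n$.
\end{lemma}
\begin{proof}
Suppose that $\psi$ depends on the coordinates in $[-s,s]$. Apply Lemma~\ref{lem:hitting} to $B=X$, with $n+s$ in place of $n$ and $d=\lfloor\eps n/2\rfloor$. Each word of $H$ determines $\psi(x)\cdots\psi(\sigma^{n-1}x)$, and we let $\CD$ consist of the resulting words. One of them starts in every interval of $2d+1$ integers, so we can select occurrences from left to right.
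\end{proof}

Assume that a minimal subshift $X$ satisfying~\eqref{eq:liminf} carries $K$. Then $X$ is infinite, and hence aperiodic. Given $\CP$ and $\eps$, there is a continuous $\psi\colon X\to\CP$ with $\|\{\psi\phi\ne\CP\}\|_K\le\eps$. The factor $Z$ of $X$ defined by $\psi$ is minimal and satisfies $\bar d_K(\CP,Z)\le\eps$ and $P_Z=O(P_X)$. Thus (a) implies (b). By Lemma~\ref{lem:cover}, we also have $nR_K(n,2\eps,\CP)\le5P_X(6n)/\eps$ for large $n$. Thus (a) implies (c) when $(p_n)$ is doubling.

Next let $n\le\eps N$, and let $\CD$ attain the minimum in $R_K(N,\eps,\CP)$. Replace the last $n$ letters of each word of $\CD$ by stars. The concatenations of these words and $*$ form a transitive subshift, in which a window of length $n$ meets at most one stretch free of stars. Hence
\begin{equation}\label{eq:QR}
Q_K(n,2\eps,\CP)\le1+NR_K(N,\eps,\CP).
\end{equation}
Taking $n=\lfloor\eps N\rfloor$ shows that (c) implies (b) when $(p_n)$ is doubling.

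For the remaining implication, we need to pass from stationary windows to the segments of a marker set.

\begin{lemma}\label{lem:average}
Fix a marker set, and let $D(y)$ be the value of $d_Z$ on the segment containing $y$. Then $\int D\,d\mu\le\bar d_K(\CP,Z)$ for all $\mu\in K$.
\end{lemma}
\begin{proof}
Changing $\CP^N(y)$ into a word of $Z$ also changes the name of each complete segment inside it into a word of $Z$. If $L$ bounds the return times, it follows that $\sum_{j<N}D(S^jy)\le Nd_Z(y,N)+2L$. Integrate, divide by $N$, and let $N\to\infty$.
\end{proof}

\subsection{Construction of the subshift}
Assume (b), and start from the initial coding. Given the coding $(\CW,\phi)$ at stage $k$, we construct a coding $(\CW',\phi')$ with $\CW'$ refining $\CW$. It satisfies (A) and (B), it satisfies (C) if $K$ is a face, and
\begin{equation}\label{eq:goal}
P_{X_{\CW'}}(n)\le p_n/k\qquad\text{for some }n\ge k.
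\end{equation}
By Proposition~\ref{prop:limit}, this suffices to complete the proof of Theorem~\ref{thm:criterion}.

Let $\CT$ be the partition of $Y$ by the values of $\tau\phi$, so that its atoms are labeled by pairs $(w,i)$ with $w$ ordinary. Let $G$ be the greatest length of a word of $\CW$, and set $T=|b||c|$ and $\eta=2^{-k}/4$. The constants $C_1,C_2,C_3$ below depend only on $\CW$. Fix $0<\eps<\eta$ with $C_2\eps\le\eta$. By (b) and superlinearity, there are $n\ge k$ and a transitive $Z$ such that
\begin{equation}\label{eq:choice}
\bar d_K(\CT,Z)\le\eps^2\qquad\text{and}\qquad C_3(P_Z(n)+n)\le p_n/k.
\end{equation}

\subsubsection*{Padding the words of $Z$}
Fix $u\in\CL_n(Z)$. Let $\CZ$ be the set of words $*^iv*^j$ with $i,j\ge n+T$, where either $v$ is empty, or $v$ begins and ends with $u$ and has all its subwords of length $n$ in $\CL_n(Z)$. The words of $\CZ$ have at most $P_Z(n)+2n$ subwords of length $n$ in total. By transitivity, $u$ can be joined to and from each word of $\CL_n(Z)$ by words of bounded length. Hence there is $\ell_0$ such that every long word of $Z$ can be turned into a word of $\CZ$ by changing only its first and last $\ell_0$ letters.

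\subsubsection*{Repairing the padded words}
We convert each $z\in\CZ$ into a concatenation $\tilde z$ of words of $\CW$ of the same length. Extend $z$ by stars on both sides. Call $j$ a \emph{defect} unless $z_jz_{j+1}$ has the form $(w,i)(w,i+1)$ or $(w,|w|-1)(w',0)$. Call an interval $[j,j+|w|)$ \emph{kept} if $z_j=(w,0)$ and there is no defect within distance $T$ of this interval.

Kept intervals are disjoint, and they cover every position at distance more than $T+G$ from all defects. A nonempty gap between two consecutive kept intervals has length at least $T$. Indeed, a shorter gap would have no defect within distance $T$, and would itself consist of kept intervals. The gaps at the two ends of $z$ have length at least $n+T$.

Write $w$ on each kept interval $[j,j+|w|)$. Fill each gap with the unique word $c^{a}b^{a'}$ of the right length with $0\le a<|b|$. Here $a'\ge1$, since the gap has length at least $T$. This defines $\tilde z$.

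Consider a window of length $n$ in $\tilde z$. The letters of $z$ within distance $T+G+1$ of the window determine its content, except on the gaps containing its first and last positions. On each of these we see a subword, of known length, of $c^{|b|}bbb\cdots$, and there are at most $2T$ such subwords. Thus the words $\tilde z$ have at most $C_1(P_Z(n)+n)$ subwords of length $n$ in total.

\subsubsection*{The new coding}
Let $\gamma=\eps/(6n|b|+2|c|)$. By (b) and the subexponential growth of $(p_n)$, there are $n'$ and $Z'$ with $\bar d_K(\CP_k,Z')\le\eta$ and $P_{Z'}(n')\le2^{\gamma n'/4}$. Let $N$ be large. By submultiplicativity, $P_{Z'}(L)<2^{\gamma N}$ for all $L\le2N$.

A \emph{label} is a concatenation of $\lceil\gamma N\rceil$ words, each equal to $b^ncb^{2n}$ or $b^{2n}cb^n$. Reserve one label, and for each $L\le2N$ assign distinct unreserved labels to the words of $\CL_L(Z')$. Let $\kappa$ be a concatenation of all the ordinary words of $\CW$. Every word of $\CW'$ will have the form
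\begin{equation}\label{eq:form}
b^n\,\kappa\,\Lambda\,\tilde z\,c^{|b|},
\end{equation}
where $\Lambda$ is a label and $z\in\CZ$. The part preceding $\tilde z$ has a fixed length $h\le\eps N$.

Call a segment $(y,L)$ \emph{good} if $d_Z(y,L)\le\eps$ and, when $K$ is a face, it is $\eta$-typical. To each segment with $N\le L<2N$ we associate a word~\eqref{eq:form} of length $L$, with all choices depending only on its $\CT$-name and $\CP_k$-name. Let $\Lambda$ be the label of a word of $Z'$ nearest to $\CP_k^L(y)$. If the segment is good, take a word of $Z$ nearest to $\CT^L(y)$, restrict it to $[h,L-T)$, and change its ends to obtain $z\in\CZ$. Otherwise, let $z$ consist of stars.

For a good segment, $z$ disagrees with the $\CT$-name in at most $\eps L+2\ell_0\le2\eps L$ places, and each defect in $z$ is at or just before a disagreement. Hence the $\CW$-parsing of the associated word agrees with that of $\phi(y)$ outside at most $C_2\eps L\le\eta L$ positions. For any other segment, the associated word is $\eta$-blank.

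Take a marker set with return times in $[N,2N)$. The words associated to its segments are the ordinary words of $\CW'$, and writing them along the segments defines $\phi'$. Good segments of lengths $N$ and $N+1$ exist. This follows from Markov's inequality, combined, when $K$ is a face, with the ergodic theorem for an ergodic measure in $K$. Let $b'$ and $c'$ be the words associated to two such segments, with their labels replaced by the reserved one.

In~\eqref{eq:form}, the final run is the only run of $|b|$ consecutive copies of $c$ in the $\CW$-parsing. Thus $\CW'$ is a code, and it refines $\CW$.

\subsubsection*{Analysis of the coding}
By Lemma~\ref{lem:average}, Markov's inequality and Lemma~\ref{lem:face}, the segments that are not good cover a set $B$ with $\|B\|_K\le\eps+\eta$. This gives (A). An ordinary word determines its length and label, and hence the chosen word of $Z'$, so (B) follows from Lemma~\ref{lem:average}. If $K$ is a face and $w$ comes from a good segment, then $f(w)$ is within $3\eta$ of $f(\phi\mu)$ for some $\mu\in K$. All other words are ordinary and $\eta$-blank, and so (C) holds.

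Finally, the first and last runs of $b$ in each $\tilde z$ have length at least $n$. Hence a word of length $n$ in $X_{\CW'}$ that does not lie inside some $\tilde z$ is a subword of $\cdots bb\,v\,bb\cdots$, where $v=\kappa$ or $v=c^j$ with $0\le j\le|b|$. The number of these is $O(n)$, with a constant depending only on $\CW$. Thus $P_{X_{\CW'}}(n)\le C_3(P_Z(n)+n)$, and~\eqref{eq:goal} follows from~\eqref{eq:choice}. This proves Theorem~\ref{thm:criterion}.\qed

\subsection{Families of rotations}\label{sec:rotations}
For $A\subseteq[0,1)$, let $N_A(n)$ be the number of intervals $[j/n,(j+1)/n)$ that meet $A$. For a binary word $w$ of length $n$, set $\hat w(\alpha)=\frac1n\sum_{j<n}w_je^{-2\pi ij\alpha}$. The large sieve inequality~\cite{MV} gives $\sum_\alpha|\hat w(\alpha)|^2\le2$ when $\alpha$ runs over a set that is $1/n$-separated modulo $1$. Every $A$ contains such a set with at least $N_A(n)/3$ elements. Therefore, if $\CD\subseteq\{0,1\}^n$ and each $\alpha\in A$ satisfies $|\hat w(\alpha)|\ge a$ for some $w\in\CD$, then
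\begin{equation}\label{eq:sieve}
N_A(n)\le6|\CD|/a^2.
\end{equation}

If $A\subset(0,1)$ is a nonempty compact set of irrationals, let $Y_A$ be the union of the Sturmian subshifts with slopes in $A$. This is an aperiodic subshift, whose words are those of the sequences $y_j=\mathbf 1_{[1-\alpha,1)}(j\alpha+\rho\bmod1)$ with $\alpha\in A$. It has one ergodic measure $\mu_\alpha$ for each $\alpha\in A$, isomorphic to the rotation by $\alpha$.

\begin{corollary}\label{cor:rotations}
Let $(p_n)$ be superlinear and doubling. Then $\CM(Y_A)$ has a minimal model satisfying~\eqref{eq:liminf} if and only if $\liminf_nnN_A(n)/p_n=0$.
\end{corollary}
\begin{proof}
We compare $R_K$ with $N_A$ for $K=\CM(Y_A)$ and apply Theorem~\ref{thm:criterion}. Suppose that $\CP$ depends on the coordinates in $[-s,s]$, and let $\beta=\eps/(24s+12)$. Take a $\beta/(n+s)$-dense subset of $A$ with $O(N_A(n))$ elements and a finite $\beta$-dense set of values of $\rho$. Let $\CD$ consist of the corresponding names of length $n$. Replacing $(\alpha,\rho)$ by a nearest pair changes $y_j$, for $|j|\le n+s$, only if $j\alpha+\rho$ is within $3\beta$ of $0$ or $-\alpha$ modulo $1$. Cutting orbits into consecutive segments of length $n$ and using equidistribution, we obtain $\bar d_K(\CP,Z_\CD)\le12\beta(2s+1)=\eps$. Thus $R_K(n,\eps,\CP)\le CN_A(n)$, where $C$ depends only on $s$ and $\eps$.

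Conversely, $(j\alpha)$ equidistributes uniformly for $\alpha$ in the compact set $A$. Hence $|\hat y(\alpha)|\to\sin(\pi\alpha)/\pi$ as $n\to\infty$, uniformly over $\alpha\in A$ and Sturmian words $y$ of length $n$ and slope $\alpha$. So there is $0<a<1/4$ with $|\hat y(\alpha)|\ge2a$ for large $n$. Let $\CP$ be the partition by the coordinate $0$, and suppose that $\bar d_K(\CP,Z_\CD)\le a/2$. For each $\alpha\in A$, some $w\in\CD$ then differs from a word of slope $\alpha$ in at most $an$ places, and so $|\hat w(\alpha)|\ge a$. By~\eqref{eq:sieve}, $N_A(n)\le6R_K(n,a/2,\CP)/a^2$.
\end{proof}

For example, if $A$ has positive Lebesgue measure, then such a model exists exactly when $p_n/n^2$ is unbounded. An obstruction of this kind persists when no uniformity is required.

\begin{proposition}\label{prop:eigen}
Let $X$ be an aperiodic subshift. The set of $\alpha\in[0,1)$ such that $e^{2\pi i\alpha}$ is an eigenvalue of some ergodic measure on $X$ is a countable union of sets $A$ with $N_A(n)=O(P_X(6n)/n)$.
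\end{proposition}
\begin{proof}
An eigenfunction is not orthogonal to all cylinder sets. By the ergodic theorem, for each such $\alpha$ there are a cylinder $B$, an integer $j$ and a point $x\in X$ with
$$
\lim_{N\to\infty}\Bigl|\frac1N\sum_{t<N}\mathbf 1_B(\sigma^tx)e^{-2\pi it\alpha}\Bigr|>\frac2j.
$$
Let $A$ be the set of $\alpha$ for which this holds with a given $B$ and $j$. Take $\CD$ from Lemma~\ref{lem:cover} with $\psi=\mathbf 1_B$ and $\eps=1/j$. Each $\alpha\in A$ satisfies $|\hat w(\alpha)|\ge1/j$ for some $w\in\CD$, and~\eqref{eq:sieve} applies.
\end{proof}

In particular, if $X$ is minimal and $P_X(n)=o(n^2)$, then almost every rotation is missing from its ergodic measures. Each irrational rotation has a Sturmian model, and so the countability of $E$ cannot be dropped from Theorem~\ref{thm:main}. We conclude by showing that the lower limits in Theorem~\ref{thm:criterion} are also essential.

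\begin{proposition}
Let $p_n=n^{3/2}$. There is an invariant measure $\mu$ on an aperiodic subshift such that $Q_{\{\mu\}}(n,\eps,\CP)/p_n\to0$ and $nR_{\{\mu\}}(n,\eps,\CP)/p_n\to0$ for all $\eps$ and $\CP$, but no minimal subshift with $P_X(n)=O(p_n)$ carries $\mu$.
\end{proposition}
\begin{proof}
Let $\ell_k=100^k$, and let $\zeta_k\in\{0,1\}$ be independent with $\Pr(\zeta_k=1)=1/k$. Define a random number $\alpha$ by its binary digits. The digits in the places $\ell_k$ are $1$. If $\zeta_k=1$, those in $(\ell_k,4\ell_k]$ are independent fair bits. All other digits are $0$. The possible values form a compact set $A$ of irrationals, and we let $\mu$ be the average of the measures $\mu_\alpha$ on $Y_A$.

For $2^{\ell_k}\le n<2^{\ell_{k+1}}$, the values of $\alpha$ with $\zeta_k=0$ meet at most $3\cdot2^{4\ell_{k-1}}\le3n^{1/25}$ of the intervals $[j/n,(j+1)/n)$, and the event $\zeta_k=1$ has probability $1/k$. The first half of the proof of Corollary~\ref{cor:rotations} gives $R_{\{\mu\}}(n,\eps,\CP)=O(n^{1/25})$. Together with~\eqref{eq:QR}, this proves both limits.

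Suppose that a minimal $X$ with $P_X(n)=O(n^{3/2})$ carries $\mu$. Then $X$ carries almost every $\mu_\alpha$. By Proposition~\ref{prop:eigen}, there is a set $A'$, which we can take to be closed, with $\Pr(\alpha\in A')>0$ and $N_{A'}(n)=O(n^{1/2})$. Given $\zeta_k=1$, each dyadic interval of length $2^{-4\ell_k}$ has probability at most $2^{-3\ell_k}$. Hence $\Pr(\zeta_k=1\text{ and }\alpha\in A')=O(2^{-\ell_k})$, which is summable. So almost surely on the event $\alpha\in A'$, only finitely many $\zeta_k$ equal $1$. This contradicts the second Borel--Cantelli lemma.
\end{proof}

\end{document}
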